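\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\theoremstyle{definition}
\newtheorem{Defi}{Definition}[section]
\newtheorem{Them}[Defi]{Theorem}
\newtheorem{Lem}[Defi]{Lemma}
\newtheorem{Cor}[Defi]{Corollary}
\newtheorem{Prop}[Defi]{Proposition}
\newtheorem{Examp}[Defi]{Example}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Der}{Der}

\numberwithin{equation}{section}

\title{Freeness for restriction arrangements of large $\vee$-systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Veselov's $\vee$-systems are weighted arrangements which include the Coxeter arrangements and all their restrictions. Feigin and Veselov conjectured that their arrangements are free. In this paper, we treat the complex $\vee$-systems without isotropic subsystems, among which are all real $\vee$-systems. We prove that there is an absolute constant $N_0$ such that every irreducible one of rank at least three with more than $N_0$ vectors belongs to one of the two classical families of Chalykh and Veselov. Hence the irreducible arrangements in this class are hereditarily free, with the possible exception of finitely many intersection lattices in all ranks together. The main step is a bound in rank three. It rests on a Chern class identity, by which these arrangements attain equality in Melchior's inequality, whether or not they are real.
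\end{abstract}

\section{Introduction}
We work over $\mathbb{C}$. Let $V$ be a vector space of dimension $\ell$, and let $S$ be the ring of polynomial functions on $V$. By an arrangement we mean a finite set $\mathscr{A}$ of linear hyperplanes $H=\ker\alpha_H$ in $V$. It is called free when
\begin{align*}
D(\mathscr{A}):=\{\theta\in\Der(S)\mid \theta(\alpha_H)\in\alpha_HS\ \text{for all}\ H\in\mathscr{A}\}
\end{align*}
is free over $S$. We write $L(\mathscr{A})$ for the lattice of intersections of members of $\mathscr{A}$. The restriction to $X\in L(\mathscr{A})$ is $\mathscr{A}^X:=\{H\cap X\mid H\in\mathscr{A},\ X\not\subseteq H\}$, and $\mathscr{A}$ is called hereditarily free when every $\mathscr{A}^X$ is free.

Freeness does not pass to restrictions in general \cite{ER}. It does for the Coxeter arrangements, by Orlik and Terao \cite{OT} and Douglass \cite{Douglass}, and for the complex reflection arrangements, by Hoge and R\"ohrle \cite{HR}. Nakashima and Tsujie \cite{NT} decided the question for the extended Shi and Catalan arrangements of type A. Their method is to introduce weights, so that the arrangements become members of a class closed under restriction.

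For the Coxeter arrangements themselves, such a class was found by Veselov \cite{Veselov} in his study of the WDVV equations. We use the following version of his definition.

\begin{Defi}\label{def-vee}
Let $(\ ,\ )$ be a nondegenerate symmetric bilinear form on $V$. Let $R$ be a finite set of nonzero, pairwise nonproportional vectors which span $V$. We call its elements roots, and we call $\ell$ its rank. A flat is a subspace spanned by roots, and a plane is a flat of dimension two. For a flat $U$, we put
\begin{align*}
\rho_U(v):=\sum_{\alpha\in R\cap U}(\alpha,v)\alpha\qquad(v\in V).
\end{align*}
We say that $R$ is a regular $\vee$-system if the following hold.
\begin{itemize}
\item[(V1)] For every plane $\Pi$, each root in $\Pi$ is an eigenvector of $\rho_\Pi$.
\item[(V2)] For every flat $U$, the map $\rho_U$ restricts to an automorphism of $U$.
\end{itemize}
Its arrangement is $\mathscr{A}(R):=\{\alpha^{\perp}\mid\alpha\in R\}$.
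\end{Defi}

A $\vee$-system in the sense of \cite{Veselov,FV2} is a set $R$ with (V1) and $\rho_V=\id$. In Definition \ref{def-vee}, the latter can be arranged by rescaling the form on each irreducible component. Condition (V2) says that no subsystem is isotropic. It holds for every real $\vee$-system, since the form is then positive definite.

The known $\vee$-systems are the Coxeter root systems, two classical families found by Chalykh and Veselov \cite{CV}, deformed root systems of Lie superalgebras, and restrictions of these \cite{FV1,FV2}. Feigin and Veselov \cite{FV3} conjectured that the arrangement of every $\vee$-system is free. They verified this for the known systems and for the systems which they call harmonic. As the regular $\vee$-systems are closed under restriction, the conjecture predicts that their arrangements are hereditarily free. The classification of $\vee$-systems is open even for real systems of rank three. There, Lechtenfeld, Schwerdtfeger and Th\"urigen \cite{LST} searched for small systems by computer, and Schreiber and Veselov \cite{SV} studied the deformations of the known ones. To our knowledge, no bound on the number of roots was known.

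We call $R$ classical if $\mathscr{A}(R)$ is linearly isomorphic to the essential braid arrangement $\mathcal{A}_\ell$ or to
\begin{align*}
\mathcal{D}_\ell^j:=\{\{x_a\pm x_b=0\}\mid 1\leq a<b\leq\ell\}\cup\{\{x_a=0\}\mid 1\leq a\leq j\}
\end{align*}
for some $0\leq j\leq \ell$. In this paper, we prove that there is an absolute constant $N_0$ such that every irreducible regular $\vee$-system of rank at least three with more than $N_0$ roots is classical (Theorem \ref{thm-main}). Its arrangement is then hereditarily free. For irreducible regular systems, and in particular for real ones, this settles both the classification problem and the conjecture of Feigin and Veselov up to finitely many intersection lattices. We do not prove the full conjecture. We neither compute $N_0$ nor decide the remaining lattices, and we do not treat complex systems with isotropic subsystems.

The proof in rank three has two parts. First, we map a blow-up of $\mathbb{P}(V)$ to the quintic del Pezzo threefold. A comparison of Chern classes shows that $n$ roots give only $O(n)$ intersection points which are not triple points. Secondly, we show that so many triple points are incompatible with (V1). This part is in the spirit of Elekes and Szab\'o \cite{ES}, but it needs only B\'ezout's theorem. In higher rank, we combine the bound in rank three with the growth rate theorem for matroids \cite{GKW}.

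The closest earlier results concern other classes. Panov \cite{Panov2} classified the real line arrangements with Hirzebruch's property, which corresponds to equal weights. Green and Tao \cite{GT} described the real line arrangements with few double points, and Panov and Tahar \cite{PT} applied this to simplicial arrangements. Cuntz and Heckenberger \cite{CH} classified the crystallographic arrangements. We use none of these results.

The paper proceeds as follows. Section \ref{sec-res} collects the properties of regular $\vee$-systems and their restrictions. In Section \ref{sec-three}, we bound the number of roots in rank three. In Section \ref{sec-large}, we show that the irreducible systems of large rank are classical. Section \ref{sec-free} contains the main theorem.

\section{The arrangements $\mathscr{A}(R)$ and their restrictions}\label{sec-res}
From now on, $R$ is a regular $\vee$-system and $a_\alpha:=(\alpha,\alpha)$. A nonzero flat $U$ is reducible if $U=U_1\oplus U_2$ with $U_1,U_2\neq0$ and $R\cap U\subseteq U_1\cup U_2$. Otherwise it is irreducible. We call $R$ irreducible if $V$ is. The graph of a set of roots has an edge between two distinct roots when they are not orthogonal. Note that every $\rho_U$ is self-adjoint.

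\begin{Examp}\label{ex-CV}
Let $e_1,\dots,e_k$ be orthogonal vectors with $(e_i,e_i)=1/m_i$. The families of Chalykh and Veselov \cite{CV} are
\begin{align*}
\{\sqrt{m_im_j}\,(e_i-e_j)\}_{i<j}\quad\text{and}\quad
\{\sqrt{m_im_j}\,(e_i\pm e_j)\}_{i<j}\cup\{\sqrt{2m_i(m_i+m_0)}\,e_i\}_{i},
\end{align*}
where $m_0$ is a further parameter and zero vectors are omitted. Their arrangements are $\mathcal{A}_{k-1}$ and $\mathcal{D}_k^j$. Restriction to $(e_s-e_t)^\perp$ replaces $m_s$ and $m_t$ by $m_s+m_t$. With $m_i=n_i+1$, this is the rule $(n_s,n_t)\mapsto n_s+n_t+1$ which appears in \cite{NT}.
\end{Examp}

The next two statements are essentially in \cite{FV1,FV2}, and their Hermitian counterparts are in \cite{CHL}. We include proofs in the form which we need.

\begin{Lem}\label{lem-basic}
Let $U$ be a nonzero flat.
\begin{itemize}
\item[(1)] The form is nondegenerate on $U$. In particular $a_\alpha\neq0$, and $R\cap U$ is a regular $\vee$-system in $U$.
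\item[(2)] Every root in $U$ is an eigenvector of $\rho_U$.
\item[(3)] If a plane contains exactly two roots, then they are orthogonal. If it contains exactly three, then no two of them are orthogonal.
\item[(4)] The flat $U$ is irreducible if and only if the graph of $R\cap U$ is connected. In this case, $\rho_U$ acts on $U$ by a scalar $\nu_U\neq0$.
\item[(5)] Suppose that $U\neq V$ and that $U$ and $V$ are irreducible. Then some root $\alpha\notin U$ is not orthogonal to $U$, and $U+\mathbb{C}\alpha$ is irreducible.
\end{itemize}
\end{Lem}
\begin{proof}
(1) The map $\rho_U$ kills $U\cap U^\perp$.

(2) This follows from (V1) and the identity
\begin{align}\label{eq-planes}
\rho_U\alpha-a_\alpha\alpha=\sum_{\Pi:\ \alpha\in\Pi\subseteq U}(\rho_\Pi\alpha-a_\alpha\alpha).
\end{align}

(3) If the roots of $\Pi$ are $\alpha,\beta$, then $\rho_\Pi\alpha=a_\alpha\alpha+(\alpha,\beta)\beta$, so $(\alpha,\beta)=0$. If they are $\alpha,\beta,\gamma$ and $\alpha\perp\beta$, then the same computation gives $\gamma\perp\alpha$ and $\gamma\perp\beta$. This contradicts (1).

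(4) The two summands of a reducible flat are orthogonal by (3). Conversely, two orthogonal flats meet in zero by (1). The last assertion holds because nonorthogonal eigenvectors of a self-adjoint map have the same eigenvalue.

(5) The root $\alpha$ exists by (4). By (1), each root in $U+\mathbb{C}\alpha$ is nonorthogonal to $\alpha$ or to a root in $U$. So the graph of this flat is connected.
\end{proof}

We often use (3) in the following form: the plane of two nonorthogonal roots contains a third root.

\begin{Prop}\label{prop-res}
Let $U\neq V$ be a flat and $X=U^\perp$. There is a regular $\vee$-system $R^X$ in $X$ with $\mathscr{A}(R^X)=\mathscr{A}(R)^X$. If $R$ is irreducible, then so is $R^X$.
\end{Prop}
\begin{proof}
Let $\pi:V\to X$ be the orthogonal projection, and let $U'\supseteq U$ be a flat. By Lemma \ref{lem-basic} (2), $\rho_{U'}$ preserves every flat in $U'$. Being self-adjoint, it also preserves $X$. Hence
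\begin{align}\label{eq-res}
\rho_{U'}(v)=\sum_{\beta\in R\cap U'}(\pi\beta,v)\pi\beta\qquad(v\in X).
\end{align}
For each flat $U'\supset U$ of dimension $\dim U+1$, choose $\gamma$ in the line $U'\cap X$ with $\gamma\otimes\gamma=\sum_{\beta\in R\cap U'}\pi\beta\otimes\pi\beta$. It is nonzero by \eqref{eq-res} and (V2). Let $R^X$ consist of these vectors. Its flats are the spaces $U'\cap X$ with $U'\supseteq U$, and by \eqref{eq-res} the corresponding maps are the restrictions of the $\rho_{U'}$. So (V1) and (V2) hold, and clearly $\mathscr{A}(R^X)=\mathscr{A}(R)^X$.

For the last assertion we may assume $U=\mathbb{C}\alpha$. Suppose that $R^X$ is reducible. Then $R\subseteq V_1\cup V_2$ for flats $V_1,V_2\supsetneq\mathbb{C}\alpha$ with $V_1\cap V_2=\mathbb{C}\alpha$. Let $U_i$ be spanned by $(R\cap V_i)\setminus\{\alpha\}$. By Lemma \ref{lem-basic} (3), we have $U_1\perp U_2$. As $a_\alpha\neq0$, we may assume $\alpha\notin U_1$. Then $V=U_1\oplus V_2$ is reducible.
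\end{proof}

\begin{Lem}\label{lem-linear}
Let $R$ be irreducible, and let $\chi:R\to\mathbb{C}$ be a function. Suppose that on each plane $\Pi$ it agrees with a linear function $\chi_\Pi$. Then $\chi$ extends to a linear function on $V$.
\end{Lem}
\begin{proof}
Put $x:=\sum_{\beta\in R}\chi(\beta)\beta$. For a root $\alpha$, write $\rho_\Pi\alpha=\lambda_\Pi\alpha$ for the planes $\Pi\ni\alpha$. By \eqref{eq-planes},
\begin{align*}
(x,\alpha)&=a_\alpha\chi(\alpha)+\sum_{\Pi\ni\alpha}\bigl(\chi_\Pi(\rho_\Pi\alpha)-a_\alpha\chi(\alpha)\bigr)\\
&=\Bigl(a_\alpha+\sum_{\Pi\ni\alpha}(\lambda_\Pi-a_\alpha)\Bigr)\chi(\alpha)=\nu_V\chi(\alpha).\qedhere
\end{align*}
\end{proof}

We finish this section with two lemmas on classical systems. The support of a vector, with respect to a basis, is the set of indices of its nonzero coordinates.

\begin{Lem}\label{lem-model}
Let $R$ be classical of rank at least four. Then $V$ embeds isometrically in a space $E$ with an orthogonal basis $e_1,\dots,e_k$, where $c_i:=(e_i,e_i)\neq0$, so that one of the following holds.
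\begin{itemize}
\item[(A)] $V$ consists of the vectors with coordinate sum zero, and up to scalars the roots are all the $e_i-e_j$.
\item[(D)] $V=E$, and up to scalars the roots are all the $e_i\pm e_j$ and some of the $e_i$.
\end{itemize}
\end{Lem}
\begin{proof}
By definition there is such a linear embedding, and only the form has to be determined. By Lemma \ref{lem-basic} (3), two roots with disjoint supports of size two are orthogonal. In case (D), this shows that the $e_i$ are orthogonal. In case (A), it shows that $c_i:=(e_i-e_j,e_i-e_l)$ does not depend on the distinct indices $j,l\neq i$. We have $c_i\neq0$ by Lemma \ref{lem-basic} (3), and the diagonal form with entries $c_i$ restricts to the given form on $V$.
\end{proof}

\begin{Lem}\label{lem-binomial}
Suppose that $V$ embeds isometrically in a space $E$ with an orthogonal basis $e_1,\dots,e_k$, where $k\geq4$ and $c_i:=(e_i,e_i)\neq0$. Suppose that every root has support of size at most two, and that every pair of indices is the support of a root.
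\begin{itemize}
\item[(1)] If $i,j,l$ are distinct, and $\beta,\gamma$ are roots with supports $\{j,l\}$ and $\{i,l\}$, then their coordinates satisfy $c_j\beta_j^2=c_i\gamma_i^2$.
\item[(2)] If $V=E$, then $R$ is classical.
\end{itemize}
\end{Lem}
\begin{proof}
(1) As $(\beta,\gamma)\neq0$, their plane contains a third root $\alpha$. By the condition on supports, $\alpha$ is unique and is proportional to $\gamma_l\beta-\beta_l\gamma$. By (V1), the $l$th coordinate of $(\alpha,\beta)\beta+(\alpha,\gamma)\gamma$ vanishes. It is a nonzero multiple of $c_j\beta_j^2-c_i\gamma_i^2$.

(2) Let $G_{ij}$ be the set of $g\neq0$ such that $e_i-ge_j$ is proportional to a root. We have just seen that $G_{ij}G_{jl}\subseteq G_{il}$. So the sets $G_{ij}$ have the same size, and after rescaling the basis they all contain $1$. By (1), $\beta_j^2$ and $\beta_l^2$ are the same for all roots $\beta$ with support $\{j,l\}$. Hence either all $G_{ij}$ equal $\{\pm1\}$, or all equal $\{1\}$. In the first case we get some $\mathcal{D}_k^j$. In the second case some $e_i$ is proportional to a root, since the roots span $E$. Then so is every $e_j$, by Lemma \ref{lem-basic} (3), and we get $\mathcal{A}_k$.
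\end{proof}

\section{Regular $\vee$-systems of rank three}\label{sec-three}
In this section, we prove the following.

\begin{Them}\label{thm-three}
There is a constant $N$ such that every irreducible regular $\vee$-system of rank three has at most $N$ roots.
\end{Them}

Let $R$ be such a system, and put $n:=|R|$. We rescale the form so that $\rho_V=\id$. Taking the trace, we get $\sum_\alpha a_\alpha=3$. For a plane $\Pi$, let $m_\Pi:=|R\cap\Pi|$. Let $t_m$ be the number of planes with $m_\Pi=m$. This is the number of $m$-fold points of the line arrangement in $\mathbb{P}(V)$ defined by $\mathscr{A}(R)$.

A real line arrangement of rank three satisfies Melchior's inequality $t_2\geq3+\sum_{m\geq4}(m-3)t_m$, with equality exactly when it is simplicial \cite{Melchior}. Complex arrangements need not satisfy it. Nevertheless we have the following.

\begin{Them}\label{thm-melchior}
$t_2=3+\sum_{m\geq4}(m-3)t_m$.
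\end{Them}

Let $W$ be the five-dimensional space of self-adjoint endomorphisms of $V$ modulo scalars. Let $Z\subseteq\Gr(2,W)$ be the variety of two-dimensional subspaces whose elements commute. It is known to be the quintic del Pezzo threefold (see \cite{IM}). We need only the following fact.

\begin{Lem}\label{lem-Z}
The Chern classes of the tautological subbundle on $Z$ satisfy $2c_1^2=5c_2$ in $H^4(Z;\mathbb{Q})$.
\end{Lem}
\begin{proof}
For $\xi\in\mathfrak{so}(V)$, consider the skew form $\tr(\xi[A,B])=\tr([\xi,A]B)$ on $W$. Then $Z$ is the linear section of $\Gr(2,W)$ defined by this three-dimensional space of forms. Since $W$ is the five-dimensional irreducible representation of $\mathfrak{so}(V)\cong\mathfrak{sl}_2$, the kernel of each form with $\xi\neq0$ has dimension one. The differential of the equation given by $\xi$ vanishes at a zero $T\in\Gr(2,W)$ only if $T$ lies in this kernel, which is impossible. So $Z$ is a smooth threefold, obtained by three successive smooth hyperplane sections. By the Lefschetz hyperplane theorem and Poincar\'e duality, $H^4(Z;\mathbb{Q})$ has dimension one. The degrees of $c_1^2$ and $c_2$ on $Z$ are $\deg\Gr(2,5)=5$ and $\deg\Gr(2,4)=2$.
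\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-melchior}]
Write $\rho_\alpha:=\rho_{\mathbb{C}\alpha}$, and regard $\alpha$ also as the linear function $(\alpha,\cdot)$. For a flat $U$, we define the logarithmic one-form
\begin{align*}
\omega_U:=\sum_{\alpha\in R\cap U}\rho_\alpha\,d\log\alpha .
\end{align*}
We recall from \cite{Veselov} that $\omega_V\wedge\omega_V=0$. Indeed, this is the sum of the forms $\omega_\Pi\wedge\omega_\Pi$, each of which is a two-form in two variables. Its contraction with the Euler field is $\sum_{\alpha\in R\cap\Pi}[\rho_\Pi,\rho_\alpha]\,d\log\alpha$, which is zero by (V1). Thus, at a point outside the hyperplanes, the values of $\omega_V$ commute.

Let $\widetilde V$ be the blow-up of $V\setminus\{0\}$ along the lines $\Pi^\perp$ with $m_\Pi\geq3$. The preimage of the hyperplanes is a normal crossing divisor. We claim that $\omega_V$ is injective on every fibre of the logarithmic tangent bundle of $\widetilde V$.

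First, let $U$ be an irreducible flat. Let $x\in U$ be a nonzero point such that the set $R_x:=R\cap U\cap x^\perp$ is linearly independent. A logarithmic tangent vector $\eta$ of $U$ at $x$ is determined by its underlying vector $\xi\in U\cap R_x^\perp$ and the numbers $b_\alpha:=d\log\alpha(\eta)$ for $\alpha\in R_x$. We have
\begin{align*}
\omega_U(\eta)\,x=\sum_{\beta\in (R\cap U)\setminus R_x}(\beta,\xi)\beta=\nu_U\xi .
\end{align*}
So $\omega_U(\eta)=0$ implies $\xi=0$. It then implies $\sum_{\alpha\in R_x}b_\alpha\rho_\alpha=0$, and hence $\eta=0$. For $U=V$, this proves the claim outside the exceptional divisors.

Near the exceptional divisor over $\Pi^\perp=\mathbb{C}e$, the space $\widetilde V$ is the product of $\mathbb{C}^*e$ and the blow-up of $\Pi$ at the origin. At a point of this divisor with direction $y\in\Pi$, a logarithmic tangent vector is a pair $(\lambda,\eta)$. Here $\lambda$ is the coefficient of the Euler field of $\mathbb{C}^*e$, and by homogeneity we may regard $\eta$ as a logarithmic tangent vector of $\Pi$ at $y$. For $\beta\notin\Pi$, the value of $d\log\beta$ is $\lambda$. Thus
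\begin{align*}
\omega_V(\lambda,\eta)=\lambda(\id-\rho_\Pi)+\omega_\Pi(\eta).
\end{align*}
If this is zero, then applying it to $e$ gives $\lambda=0$, and the case $U=\Pi$ above gives $\eta=0$. This proves the claim.

Let $Y:=\widetilde V/\mathbb{C}^*$, which is a blow-up of $\mathbb{P}(V)$, and let $D$ be the reduced preimage of the lines. Since $\omega_V$ sends the Euler field to $\id$, it embeds $T_Y(-\log D)$ as a subbundle of $W\otimes\mathcal{O}_Y$. The resulting morphism $Y\to\Gr(2,W)$ maps $Y\setminus D$, and hence $Y$, into $Z$. By Lemma \ref{lem-Z}, the Chern numbers of $T_Y(-\log D)$ satisfy $2c_1^2=5c_2$. These numbers are $(K_Y+D)^2$ and the Euler number of $Y\setminus D$. Using $n(n-1)=\sum_m m(m-1)t_m$, we get
\begin{align*}
c_1^2&=(n-3)^2-\sum_{m\geq2}(m-2)^2t_m=9-5n+\sum_{m\geq2}(3m-4)t_m,\\
c_2&=3-2n+\sum_{m\geq2}(m-1)t_m .
\end{align*}
Therefore $0=5c_2-2c_1^2=-3+\sum_{m\geq2}(3-m)t_m$.
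\end{proof}

For a root $\alpha$, let $S_\alpha$ be the set of roots $\beta\neq\alpha$ such that the plane of $\alpha$ and $\beta$ contains no third root. Then $S_\alpha\subseteq\alpha^\perp$.

\begin{Cor}\label{cor-few}
We have $t_2\leq3n-3$ and $\sum_{m\geq4}(m-3)t_m\leq3n-6$.
\end{Cor}
\begin{proof}
The two-dimensional spaces $\alpha^\perp$ are distinct. Hence
\begin{align*}
2t_2=\sum_\alpha|S_\alpha|\leq\sum_\alpha|R\cap\alpha^\perp|\leq3n+\sum_{m\geq4}(m-3)t_m=3n+t_2-3.
\end{align*}
Both inequalities follow.
\end{proof}

\begin{Lem}\label{lem-big}
Some plane contains more than $n/1000$ roots.
\end{Lem}
\begin{proof}
Put $a_\Pi:=\sum_{\alpha\in R\cap\Pi}a_\alpha$ and $s_\alpha:=|S_\alpha|$. Let $r_\alpha$ be the number of planes $\Pi\ni\alpha$ with $m_\Pi\geq3$. For these planes $\nu_\Pi=a_\Pi/2$. From \eqref{eq-planes} and $\sum_\beta a_\beta=3$, we get
\begin{align*}
\sum_{\Pi\ni\alpha,\ m_\Pi\geq3}\Bigl(\frac{a_\Pi}{2}-a_\alpha\Bigr)=1-a_\alpha,\qquad
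\sum_{\Pi\ni\alpha}(a_\Pi-a_\alpha)=3-a_\alpha .
\end{align*}
These give the following relation, whose Hermitian counterpart is in \cite{Panov1}:
\begin{align}\label{eq-weights}
(r_\alpha-1)a_\alpha+\sum_{\beta\in S_\alpha}a_\beta=1.
\end{align}
Summing over $\alpha$, we obtain $\sum_\alpha(r_\alpha+s_\alpha)a_\alpha=n+3$. Since $\sum_{\Pi\ni\alpha}(m_\Pi-1)=n-1$, it follows that
\begin{align}\label{eq-n-9}
\sum_\Pi(m_\Pi-3)a_\Pi=\sum_\alpha a_\alpha\bigl(n-1-2(r_\alpha+s_\alpha)\bigr)=n-9 .
\end{align}

Let $M:=\max_\Pi m_\Pi$, and suppose that $M\leq n/1000$. Then $n\geq2000$ and $s_\alpha\leq M$. From $n-1\leq M+r_\alpha(M-1)$, we get $r_\alpha-1\geq500$ for every $\alpha$. Put
\begin{align*}
h_\alpha:=\sum_{\Pi\ni\alpha,\ m_\Pi\geq4}(m_\Pi-3),
\end{align*}
and call $\alpha$ exceptional if $h_\alpha>n/2$. Two roots lie in only one plane. So by Corollary \ref{cor-few}, the sum of $h_\alpha$ over any seven roots is at most $3n+21M<7n/2$. Thus at most six roots are exceptional. For the other roots, $n-1=s_\alpha+2r_\alpha+h_\alpha$ gives $r_\alpha-1\geq n/5$.

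Let $K:=\max_\alpha(r_\alpha-1)|a_\alpha|$. The sum of $|a_\alpha|$ over any set of at most $M$ roots is at most
\begin{align*}
M\cdot\frac{5K}{n}+6\cdot\frac{K}{500}\leq0.017K.
\end{align*}
By \eqref{eq-weights}, we have $K\leq1+0.017K$, so $K<2$. Hence $|a_\Pi|<0.034$ for every plane. Moreover $\sum_\Pi|m_\Pi-3|<6n$ by Corollary \ref{cor-few}. Now \eqref{eq-n-9} gives $n-9<0.204n$, which is false.
\end{proof}

To exclude a large plane, we need a lemma on curves. Let $\Pi$ be a two-dimensional space with a nondegenerate symmetric form. We choose coordinates in which $(u,v)=(xy'+x'y)/2$ for the vectors $u,v$ with coordinates $x,y$ and $x',y'$. The slope of $u-v$ is $\sigma:=(y-y')/(x-x')$.

\begin{Lem}\label{lem-curves}
Let $C,C'\subset\Pi$ be irreducible algebraic curves which are not one and the same line. Let $w$ and $w'$ be nonzero rational functions on $C$ and $C'$ such that
\begin{align}\label{eq-E1}
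w(u)\,(u,u-v)+w'(v)\,(v,u-v)=0\qquad(u\in C,\ v\in C').
\end{align}
Suppose that the function
\begin{align}\label{eq-E2}
a:=\bigl(w(u)+w'(v)\bigr)\bigl(1+(u,v)\bigr)
\end{align}
on $C\times C'$ is nonzero. Then $d\sigma\wedge da$ does not vanish identically on $C\times C'$.
\end{Lem}
\begin{proof}
Suppose that it does. Then $a$ is locally constant along the general level curves of $\sigma$. In coordinates, \eqref{eq-E1} reads
\begin{align}\label{eq-E1c}
(wx+w'x')(y-y')+(wy+w'y')(x-x')=0 .
\end{align}
We distinguish three cases.

(a) Let $C=C'$. This curve is not a line. Near a general point of the diagonal, $\sigma$ is regular, and its restriction to the diagonal is the slope of the tangent, which is not constant. So $a$ is locally a function of $\sigma$, and it cannot vanish on the diagonal. Hence $w+w'\neq0$ on $C$. Differentiating \eqref{eq-E1} in $v$ at $v=u$, we get $(w+w')(u,du)=0$. So $C$ is a conic $(u,u)=r$. Now \eqref{eq-E1} becomes $(w(u)-w'(v))(r-(u,v))=0$, so that $w=w'$ is constant and $a=2w(1+(u,v))$. In a suitable orthonormal basis, the chords of a given general slope have endpoints with coordinates $\pm p,h$, where $p^2+h^2=r$. On these $(u,v)=2h^2-r$ is not constant, which is a contradiction.

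(b) Let $C\neq C'$, and suppose that one of the two coordinates, say the first, is nonconstant on both curves. Each component of the curve $x=x'$ in $C\times C'$ dominates both factors, and $y\neq y'$ at its general point. By \eqref{eq-E1c}, we have $w+w'=0$ on this curve. Hence $w=\varphi(x)$ and $w'=-\varphi(x')$ for a rational function $\varphi$. Dividing \eqref{eq-E1c} by $x-x'$ gives
\begin{align}\label{eq-divided}
\frac{x\varphi(x)-x'\varphi(x')}{x-x'}\,(y-y')+\varphi(x)y-\varphi(x')y'=0 .
\end{align}
On the curve $x=x'$, this yields $x\,d\varphi/dx+2\varphi=0$. So $\varphi=kx^{-2}$ with $k\neq0$, and \eqref{eq-divided} becomes $xy'+x'y=0$. Thus $C$ and $C'$ are lines through the origin, and $a=k(x^{-2}-x'^{-2})$. Multiplying $u$ and $v$ by a common scalar preserves $\sigma$ but not $a$, which is a contradiction.

(c) In the remaining case, we may assume that $C$ is a line $y=b$ and $C'$ is a line $x'=c$. Put $s:=x-c$ and $t:=y'-b$. Then $\sigma=-t/s$, and \eqref{eq-E1c} gives
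\begin{align*}
\frac{w}{w'}=\frac{st+bs-ct}{st-bs+ct}.
\end{align*}
Letting $s\to\infty$ for a fixed general $t$, we see that $w$ has a finite nonzero limit at infinity. Now let $s\to\infty$ along a general level curve of $\sigma$. Then $w/w'\to1$, so $w+w'$ has a nonzero limit, while $(u,v)=(xy'+bc)/2\to\infty$. So $a$ is unbounded on this curve, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-three}]
We assume that $n$ is large and derive a contradiction. The letter $c$ denotes a positive absolute constant, which may decrease from step to step. The bounds implicit in ``bounded'' and in $O(\cdot)$ are also absolute.

By Lemma \ref{lem-big}, there is a plane $\Pi$ with $M>n/1000$ roots. Choose $e\perp\Pi$ with $(e,e)=1$. The roots outside $\Pi$ have the form $\sqrt{w_u}\,(e+u)$, where $w_u\neq0$ and $u$ runs over a finite set $P\subset\Pi$. We call an ordered pair of distinct points $u,v\in P$ a chord if their line is parallel to a root $\beta\in\Pi$ and contains no other point of $P$.

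We first count the chords. As $R$ is irreducible, $P$ contains a nonzero point. For each nonzero $u\in P$, at least $M-1$ roots $\beta\in\Pi$ satisfy $(\beta,u)\neq0$. For each of them, the line $u+\mathbb{C}\beta$ contains another point of $P$. In particular $|P|\geq M$. By Corollary \ref{cor-few}, at most $\sum_{m\geq4}(m-1)t_m\leq9n$ of these pairs $u,\beta$ give a line with three or more points of $P$. So the number of chords is at least $(M-1)^2-9n\geq cn^2$.

For a chord $u,v$, put $z:=u-v$ and write $\beta=\sqrt{b}\,z$. The plane spanned by $e+u$ and $e+v$ contains exactly three roots. So $(u,z)$ and $(v,z)$ are nonzero by Lemma \ref{lem-basic} (3). Applying (V1) to $e+u$ and to $e+v$, we get
\begin{align*}
b\,(u,z)=w_v\bigl(1+(u,v)\bigr),\qquad -b\,(v,z)=w_u\bigl(1+(u,v)\bigr).
\end{align*}
Therefore
\begin{align}\label{eq-chord}
w_u(u,u-v)+w_v(v,u-v)=0,\qquad (w_u+w_v)\bigl(1+(u,v)\bigr)=a_\beta .
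\end{align}

Next we find two curves. Let $\deg u$ be the number of chords which start at $u$. By convexity, $\sum_u(\deg u)^2(\deg u-1)\geq cn^4$. Hence there are distinct $v_1,v_2\in P$ such that at least $cn^2$ chords start at points $u$ which form a chord with both $v_1$ and $v_2$. By \eqref{eq-chord}, these points satisfy
\begin{align}\label{eq-wu}
w_u=w_{v_i}\frac{(v_i,v_i-u)}{(u,u-v_i)}\qquad(i=1,2).
\end{align}
So they are zeros of the polynomial
\begin{align*}
F(u):=w_{v_1}(v_1,v_1-u)(u,u-v_2)-w_{v_2}(v_2,v_2-u)(u,u-v_1).
\end{align*}
This polynomial is nonzero. Indeed, its cubic part is $(w_{v_2}v_2-w_{v_1}v_1,u)(u,u)$. If that vanishes, then $v_2=\lambda v_1$ with $\lambda=w_{v_1}/w_{v_2}\neq1$, and
\begin{align*}
F(u)=w_{v_1}(1-\lambda)\bigl((v_1,v_1)(u,u)-(v_1,u)^2\bigr),
\end{align*}
which is nonzero because $v_1\neq0$. At least a third of these chords start on one irreducible component $C$ of $F=0$. We keep only those, and repeat the argument for their second endpoints.

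We obtain irreducible curves $C,C'$ of degree at most three, and a set $\mathcal{E}\subset C\times C'$ of at least $cn^2$ chords. By \eqref{eq-wu}, there are rational functions $w,w'$ of bounded degree which are defined at the endpoints of these chords, and whose values there are $w_u$ and $w_v$. A line contains at most two chords, so $C$ and $C'$ are not the same line. Discarding $O(n)$ chords, we may assume that $\mathcal{E}$ consists of smooth points of $C\times C'$.

By B\'ezout's theorem, applied to each factor in turn, a polynomial of bounded degree which does not vanish on $C\times C'$ has only $O(n)$ zeros in $(P\cap C)\times(P\cap C')$. So \eqref{eq-chord} implies \eqref{eq-E1}. The function $a$ of \eqref{eq-E2} takes the value $a_\beta\neq0$ at each chord in $\mathcal{E}$ parallel to $\beta$. Also $\sigma$ is regular there, because $\beta$ is not isotropic. Thus the pair of functions $\sigma,a$ takes at most $M$ values on $\mathcal{E}$. By B\'ezout's theorem again, each of its fibres has a bounded number of isolated points. A point at which $d\sigma\wedge da\neq0$ is isolated in its fibre. Hence $d\sigma\wedge da$ vanishes at all but $O(n)$ points of $\mathcal{E}$. This vanishing is a polynomial condition of bounded degree, so it holds identically on $C\times C'$. This contradicts Lemma \ref{lem-curves}.
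\end{proof}

\section{Regular $\vee$-systems of large rank}\label{sec-large}
In this section, $R$ is an irreducible regular $\vee$-system of rank at least three. We prove that $R$ is classical if its rank is large. We use the following part of the growth rate theorem.

\begin{Them}[Geelen, Kung and Whittle \cite{GKW}]\label{thm-GKW}
Let $\mathcal{M}$ be a minor-closed class of matroids. Suppose that $\mathcal{M}$ does not contain all simple matroids of rank two, and that for no prime power $q$ does it contain all $\mathbb{F}_q$-representable matroids. Then there is a constant $\kappa$ such that every simple matroid of rank $r$ in $\mathcal{M}$ has at most $\kappa r^2$ elements.
\end{Them}

\begin{Prop}\label{prop-growth}
Every plane contains at most $N$ roots. Moreover, there is an absolute constant $\kappa$ such that $|R\cap U|\leq\kappa(\dim U)^2$ for every flat $U$.
\end{Prop}
\begin{proof}
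Consider a plane of a restriction $R^X$ which contains at least three roots. By Proposition \ref{prop-res}, $R^X$ is irreducible. If its rank is at least three, then the plane lies in an irreducible flat of dimension three by Lemma \ref{lem-basic} (5). If its rank is two, then $R^X$ is a restriction of an irreducible system of rank three. In both cases, the plane contains at most $N$ roots by Theorem \ref{thm-three}.

So the matroid of $R$ is representable over $\mathbb{C}$, and its simple minors of rank two have at most $N$ elements. The matroids with these two properties form a minor-closed class which contains no finite projective plane. We apply Theorem \ref{thm-GKW} to this class.
\end{proof}

\begin{Lem}\label{lem-move}
Let $\beta_1,\dots,\beta_m$ be pairwise orthogonal roots. Let $\alpha$ be a root outside their span with $(\alpha,\beta_i)\neq0$ for all $i$. Then $\alpha+\sum_it_i\beta_i$ is proportional to a root for some nonzero $t_1,\dots,t_m$. Moreover $2^m\leq\kappa(m+1)^2$.
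\end{Lem}
\begin{proof}
The vector $\alpha+\sum_{i<j}t_i\beta_i$ is not orthogonal to $\beta_j$. So the first assertion follows by induction from Lemma \ref{lem-basic} (3). Applying it to every subset of the $\beta_i$, we find $2^m$ roots in a flat of dimension $m+1$.
\end{proof}

We say that the root in Lemma \ref{lem-move} is obtained by moving $\alpha$ along $\beta_1,\dots,\beta_m$.

\begin{Lem}\label{lem-path}
For every $m$, if the rank of $R$ is large enough, then there are $m$ linearly independent roots whose graph is a path.
\end{Lem}
\begin{proof}
By Lemma \ref{lem-basic} (5), there is a basis of roots with connected graph. Every sufficiently large connected graph has an induced path, an induced star or a complete subgraph of any prescribed size \cite[Proposition 9.4.1]{Diestel}. Large stars are excluded by Lemma \ref{lem-move}. So we may assume that there are independent, pairwise nonorthogonal roots $\alpha_1,\dots,\alpha_p$, with $p$ as large as we wish.

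For $i<j$, choose a third root $\gamma_{ij}$ in the plane of $\alpha_i$ and $\alpha_j$. Consider the following conditions, where $i<j<k<l$:
\begin{align*}
\text{(a)}\ \ \gamma_{ij}\perp\gamma_{kl},\qquad
\text{(b)}\ \ \gamma_{ij}\perp\gamma_{jk},\qquad
\text{(c)}\ \ \gamma_{ik}\in\mathbb{C}\gamma_{ij}+\mathbb{C}\gamma_{jk}.
\end{align*}
By Ramsey's theorem, we may assume that each of them holds always or never. If (a) never holds, then every set of four indices is the support of a root. This contradicts Proposition \ref{prop-growth}, so (a) holds.

Suppose that (b) holds. If (c) never holds, then $\gamma_{12},\gamma_{13},\gamma_{23}$ and $\gamma_{34},\gamma_{35},\gamma_{45}$ span two orthogonal spaces which both contain $\alpha_3$. This is impossible. If (c) holds, then $\gamma_{1p}$ is a combination, with nonzero coefficients, of the pairwise orthogonal roots $\gamma_{i,i+1}$. Lemma \ref{lem-move} applies to $\gamma_{1p}$ and all but one of these roots, and it bounds $p$.

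Hence (b) never holds, and the graph of the independent roots $\gamma_{12},\gamma_{23},\dots,\gamma_{p-1,p}$ is a path.
\end{proof}

\begin{Prop}\label{prop-typeA}
For every $k$, if the rank of $R$ is large enough, then there is a flat $U$ such that the arrangement of $R\cap U$ is linearly isomorphic to $\mathcal{A}_k$.
\end{Prop}
\begin{proof}
Choose $s$ with $2^s>\kappa(ks)^2$. Let $\alpha_1,\dots,\alpha_{ks}$ be a path as in Lemma \ref{lem-path}, and take supports with respect to these roots. We say that a root in their span belongs to the interval $[a,b]$ if $a$ and $b$ are the least and the greatest elements of its support.

Two roots which belong to $[a,b]$ and $[b+1,c]$ are not orthogonal. So some combination of them with nonzero coefficients is a root, and it belongs to $[a,c]$. Let $g(I)$ be the number of roots which belong to an interval $I$. It follows that
\begin{align*}
g([a,c])\geq g([a,b])\,g([b+1,c]),\qquad g(I)\geq1 .
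\end{align*}
Divide $[1,ks]$ into $s$ blocks of length $k$. If every block contained an interval $I$ with $g(I)\geq2$, then $g([1,ks])\geq2^s$. This contradicts Proposition \ref{prop-growth}.

So there is a block in which exactly one root $\gamma_I$ belongs to each interval $I$. These are all the roots in the flat $U$ spanned by the block. Since $\gamma_{[a,c]}$ is a combination of $\gamma_{[a,b]}$ and $\gamma_{[b+1,c]}$ with nonzero coefficients, the root of the whole block is $\sum_it_i\alpha_i$ with all $t_i\neq0$, and each $\gamma_I$ is proportional to $\sum_{i\in I}t_i\alpha_i$. These sums are the positive roots of type $A_k$.
\end{proof}

\begin{Prop}\label{prop-extend}
There is an absolute constant $k_0$ with the following property. Let $U\subset U'$ be irreducible flats with $\dim U'=\dim U+1$ and $\dim U\geq k_0$. If $R\cap U$ is classical, then so is $R\cap U'$.
\end{Prop}
\begin{proof}
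Embed $U$ in $E$ with basis $e_1,\dots,e_k$ as in Lemma \ref{lem-model}. Write $U'=U\oplus\mathbb{C}e$ with $e\perp U$, so that $(e,e)\neq0$. We regard $U'$ as a subspace of the orthogonal sum $E\oplus\mathbb{C}e$. Up to scalars, the roots in $U'\setminus U$ have the form $e+\lambda$ with $\lambda\in U$.

We claim that for each such root, the numbers $(\lambda,e_i)$ are equal for all but at most two indices $i$. Otherwise there are three indices $i$, for each of which at least $k/2$ indices $j$ satisfy $(\lambda,e_i-e_j)\neq0$. Choose such a $j$ for each of the three, so that the six indices are distinct. Moving $e+\lambda$ along the three roots $e_i-e_j$ changes exactly these six coordinates. In this way we find at least $(k/2-5)^3/6$ roots in $U'$. For large $k$, this contradicts Proposition \ref{prop-growth}.

So for every $\alpha\in R\cap U'$, there is a number $\chi(\alpha)$ which equals $(\alpha,e_i)$ for all but at most two $i$. It is zero for $\alpha\in U$. As $k>2N$, the function $\chi$ agrees on each plane with some $(\cdot,e_i)$. By Lemma \ref{lem-linear}, it extends to a linear function on $U'$ which vanishes on $U$. Let $p$ be its value at $e$, and put
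\begin{align*}
f:=e+p\sum_{i=1}^k\frac{e_i}{c_i},\qquad \tau:=-p\sum_{i=1}^k\frac{1}{c_i}.
\end{align*}
Then $(f,e_i)=p$ and $(f,f)=(e,e)-p\tau$. Up to scalars, the roots in $U'\setminus U$ have the form $f+\mu$, where $\mu\in E$ has support of size at most two. In case (A), the coordinate sum of each such $\mu$ is $\tau$. In case (D), we have $p=0$. Indeed, otherwise we could move $f+\mu$ along two roots $e_i+e_j$ and obtain a support of size at least four.

(a) Suppose that some $\mu$ has support of size two, say $\mu=se_1+te_2$. Move $f+\mu$ along $e_1-e_3$ and $e_2-e_4$. By the bound on supports, the result is $f+se_3+te_4$. By the same bound, the plane of these two roots contains no third root. Hence they are orthogonal, that is,
\begin{align*}
(f,f)+2p(s+t)=0 .
\end{align*}
In case (D), this says $(e,e)=0$, which is false. So we are in case (A), where it says $(e,e)+p\tau=0$. Thus $\tau\neq0$. The vectors $\varepsilon_i:=e_i+f/\tau$ lie in $U'$ and satisfy $(\varepsilon_i,\varepsilon_j)=(e_i,e_j)$. So they form an orthogonal basis of $U'$. We have $e_i-e_j=\varepsilon_i-\varepsilon_j$ and $f+\mu=\sum_i\mu_i\varepsilon_i$. By Lemma \ref{lem-binomial} (2), $R\cap U'$ is classical.

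(b) Suppose that every $\mu$ has support of size at most one. Since $f\perp U$ and $U'$ is irreducible, some $\mu$ equals $se_i$ with $s\neq0$. Moving along $e_i-e_j$, we see that every $se_j$ occurs. In case (D), we apply Lemma \ref{lem-binomial} (2) to the basis $e,e_1,\dots,e_k$. In case (A), we have $s=\tau$, and the vectors $\mu$ are exactly the $\tau e_j$. With $e_0:=-f/\tau$, the roots in $U'$ are then the $e_i-e_j$ for $0\leq i<j\leq k$, up to scalars. So $R\cap U'$ is classical.
\end{proof}

\section{Hereditary freeness for $\mathscr{A}(R)$}\label{sec-free}
We can now state and prove our main theorem.

\begin{Them}\label{thm-main}
There is an absolute constant $N_0$ such that the following hold for every irreducible regular $\vee$-system $R$ with $|R|>N_0$.
\begin{itemize}
\item[(1)] If the rank of $R$ is at least three, then $R$ is classical. Up to an isometry, the signs of the roots and a common scalar factor, it is one of the systems in Example \ref{ex-CV}.
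\item[(2)] The arrangement $\mathscr{A}(R)$ is hereditarily free.
\end{itemize}
\end{Them}
\begin{proof}
(1) By Proposition \ref{prop-typeA}, there is $\ell_0\geq4$ such that every irreducible regular $\vee$-system of rank at least $\ell_0$ has a flat of type $A_{k_0}$. Put $N_0:=\kappa\ell_0^2$. By Proposition \ref{prop-growth}, the rank of $R$ exceeds $\ell_0$. By Lemma \ref{lem-basic} (5), we can pass from that flat to $V$ through irreducible flats, raising the dimension by one at each step. So $R$ is classical by Proposition \ref{prop-extend}.

It remains to find the lengths of the roots. We use the basis of Lemma \ref{lem-model}. By Lemma \ref{lem-binomial} (1), the number $c_ic_j\beta_i^2$ is the same for all pairs $\{i,j\}$ and all roots $\beta$ with support $\{i,j\}$. After multiplying $R$ by a scalar, these roots are $\sqrt{m_im_j}\,(e_i\pm e_j)$ with $m_i:=1/c_i$. This finishes case (A). In case (D), write the root with support $\{i\}$ as $\sqrt{b_i}\,e_i$, with $b_i=0$ if there is none. For the plane $\Pi$ spanned by $e_i$ and $e_j$, we have $\rho_\Pi e_i=(2m_j+b_i/m_i)e_i$. Since $e_i+e_j$ is an eigenvector, $b_i/m_i-2m_i$ is a constant $2m_0$.

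(2) Arrangements of rank at most two are hereditarily free. Otherwise, $\mathscr{A}(R)$ is $\mathcal{A}_\ell$ or $\mathcal{D}_\ell^j$ by (1). The latter is a restriction of the Coxeter arrangement of type $D_{\ell+j}$. All restrictions of Coxeter arrangements are free \cite{OT}, and the assertion follows.
\end{proof}

\noindent
{\it Remark.}
\begin{itemize}
\item[(1)] Theorem \ref{thm-main} (1) needs a threshold. The positive roots of type $E_8$ show that $N_0\geq120$.
\item[(2)] Condition (V1) alone does not imply freeness. For an orthonormal basis $e_1,e_2,e_3$, the six vectors $e_i\pm e_j$ and the four vectors $\sqrt{-1}\,(e_1\pm e_2\pm e_3)$ satisfy (V1), but $\rho_V=0$. Here $t_2=15$ and $t_3=10$, so the identity in Theorem \ref{thm-melchior} fails. The characteristic polynomial is $(t-1)(t^2-9t+26)$, so the arrangement is not free.
\item[(3)] It is essential that the form is symmetric. With a Hermitian form, one obtains the Dunkl systems of \cite{CHL}. These include the reflection arrangements of the groups $G(r,r,3)$, which have $3r$ hyperplanes, so Theorem \ref{thm-three} fails for them.
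\end{itemize}

Only finitely many lattices arise from arrangements with at most $N_0$ hyperplanes, and a system of rank $\ell$ has at least $\ell$ roots. This gives the following.

\begin{Cor}
Consider the irreducible regular $\vee$-systems of all ranks, which include the irreducible real $\vee$-systems.
\begin{itemize}
\item[(1)] Apart from finitely many intersection lattices, their arrangements are hereditarily free, and so satisfy the conjecture of Feigin and Veselov.
\item[(2)] In every sufficiently large rank, there are no exceptions.
\end{itemize}
\end{Cor}

\end{document}
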